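\documentclass[secthm]{elsart}
\usepackage{mathrsfs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{stmaryrd}

\DeclareMathOperator{\hks}{HKS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\begin{frontmatter}

\title{\bf $p$-Fractals and torus actions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Hilbert-Kunz series in complexity one}

\begin{abstract}
We prove that Hilbert-Kunz series are rational for every normal multigraded ring of complexity at most one over a finite field, in any dimension. Without normality the Hilbert-Kunz multiplicity is still rational. In particular every trinomial, in any number of variables and over any field of characteristic $p$, has rational Hilbert-Kunz multiplicity. A recent theorem of Truong shows that these statements fail in complexity two and for four terms. We also show that rings of complexity one can be glued without losing rationality, which contains the theorem of Monsky and Teixeira on sums. The last section proves that the $F$-signature is rational in complexity one.
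\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix a prime $p$, and let $q$ always stand for $p^n$ with $n\ge 0$. Unless we say otherwise, $\Bbbk$ is an algebraic extension of $\mathbb{F}_p$, and dimensions of vector spaces are taken over $\Bbbk$. By a {\bf graded ring} we mean a finitely generated $\Bbbk$-algebra graded by some $\Z^r$.

If $M$ is a module or a sheaf, $M^{(q)}$ is its pull-back by the $q$th power map. One presents $M^{(q)}$ by raising the entries of a presentation matrix of $M$ to the power $q$. When $M$ has finite dimension, its {\bf Hilbert-Kunz function} and {\bf Hilbert-Kunz series} are
\[
e_n(M)=\dim M^{(q)},\qquad \hks(M)=\sum_{n\ge 0}e_n(M)\,\mathsf{z}^n .
\]
For $M=R/I$ we have $e_n(M)=\dim R/I^{[q]}$. If $I$ is primary to a maximal ideal of height $d$, then $q^{-d}\,\mathrm{length}(R/I^{[q]})$ converges \cite{Mo83}, and the limit is the {\bf Hilbert-Kunz multiplicity} of $I$. The series and multiplicity of a local ring are those of its maximal ideal.

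For which rings are these invariants rational? Positive answers are known for toric rings and binomials \cite{Wa,Bruns,Conca}, for rings of finite Cohen-Macaulay type \cite{Se}, and for standard graded rings of dimension two \cite{Br06,Br07,Tr}. They are also known for diagonal hypersurfaces \cite{HM} and, by the work of Monsky and Teixeira \cite{MT1,MT2}, for sums $\sum f_i(x_i,y_i)$ over a finite field. The general answer is negative. Brenner \cite{Br13} constructed irrational multiplicities. Truong \cite{Truong}, proving a conjecture of Monsky \cite{Mo08}, showed that
\begin{equation}\label{truong}
\mathbb{F}_2[x,y,z,u,v]/(uv+x^3+y^3+xyz)
\end{equation}
has irrational Hilbert-Kunz multiplicity. We shall locate the point at which irrationality begins in terms of a classical invariant of torus actions.

\begin{defn}{\em
The {\bf complexity} of a graded domain $R$ is the transcendence degree over $\Bbbk$ of its field of homogeneous fractions of degree $0$. Equivalently, it is the Krull dimension of $R$ minus the rank of the group generated by the degrees occurring in $R$.
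}\end{defn}

Toric rings have complexity zero. Complexity one includes the cones over all curves, and in every higher dimension it includes families of rings with moduli. The ring (\ref{truong}) is normal and has complexity two: give $x,y,z$ degree $(1,0)$, and give $u,v$ degrees $(1,1)$ and $(2,-1)$. So the bound on the complexity in the next two theorems is the best possible.

\begin{thm}\label{main}
Let $R$ be a normal graded domain of complexity at most one, and $M$ a graded $R$-module of finite dimension. Then $\hks(M)\in\Q(\mathsf{z})$.
\end{thm}

\begin{thm}\label{mult}
Let $R$ be a graded ring such that $R/P$ has complexity at most one for every minimal prime $P$. Then every homogeneous ideal primary to a maximal ideal has rational Hilbert-Kunz multiplicity.
\end{thm}

The bound on the number of terms in the following consequence is also the best possible, again by (\ref{truong}). Monsky \cite{Mo06} computed the multiplicity of irreducible homogeneous trinomials in three variables.

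\begin{cor}\label{trinomial}
Let $f\ne0$ be a polynomial with at most three terms and $f(0)=0$, in any number of variables, over any field of characteristic $p$. Then the local ring of $f=0$ at the origin has rational Hilbert-Kunz multiplicity.
\end{cor}

Each homogeneous piece of $M^{(q)}$ is governed by a vector bundle on a curve. In graded dimension two, all the pieces come from twists of the Frobenius pull-backs of one bundle, and Brenner \cite{Br07} analyzes them by means of a strong Harder-Narasimhan filtration. In higher dimension this is no longer so. The bundle is modified at finitely many points, by amounts of order $q$ that vary with the degree, and its Harder-Narasimhan type varies too. We treat all these modifications at once, and show that their cohomology is a $p$-fractal in a suitable sense. The idea of following base $p$ digits through a finite set of isomorphism classes comes from \cite{MT1}. The splitting of very unstable bundles, and the finiteness of bounded families over a finite field, are used as in \cite{Br07}.

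Section \ref{regular} sets up a variant of $p$-fractals and its closure properties. Section \ref{curves} proves the finiteness statement on curves, and Section \ref{rings} deduces Theorems \ref{main} and \ref{mult}. In Section \ref{gluing} we glue rings of complexity one to obtain rational series in arbitrarily large complexity. Section \ref{examples} gives examples and proves Corollary \ref{trinomial}. Section \ref{signature}, which does not use the two preceding sections, treats the $F$-signature.

\section{Regular functions}\label{regular}

In \cite{MT1} a function $\varphi$ on $[0,1]\cap\Z[1/p]$ is called a {\bf $p$-fractal} if the functions $t\mapsto\varphi((t+b)/q)$, $0\le b<q$, span a finite dimensional space over $\Q$. Our functions depend on $q$ and $b$ separately, and not only on $b/q$. So we use a variant, which is a form of the regular sequences of Allouche and Shallit \cite{AS}. The material of this section is standard in automata theory; we include the short proofs.

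Let $\mathscr{W}_m$ be the set of pairs $(q,b)$ with $b\in\Z^m$ and $0\le b_i<q$ for all $i$. For $h:\mathscr{W}_m\to\Q$ and $(q,b)\in\mathscr{W}_m$, put
\[
T_{q|b}h\,(q',b')=h(qq',\,q'b+b').
\]
A composite of such operators is again such an operator.

\begin{defn}{\em
A function $h:\mathscr{W}_m\to\Q$ is {\bf regular} if the $T_{q|b}h$ span a finite dimensional space. A $\Q$-valued function $H(q,a)$, defined for all $q$ and all $a\in\Z^m$, is {\bf regular} if for each $c\in\Z^m$ the function $H_c(q,b)=H(q,qc+b)$ is regular on $\mathscr{W}_m$.
}\end{defn}

Thus $\varphi$ is a $p$-fractal exactly when $(q,b)\mapsto\varphi(b/q)$ is regular on $\mathscr{W}_1$.

Call a subset of $\Z^k$ {\bf definable} if it is a finite Boolean combination of sets given by affine inequalities and affine congruences with integer coefficients. A map is definable if its graph is. By Presburger's theorem, projections of definable sets are definable. So definable functions are closed under composition, sums, finite minima and maxima, rounded division by a constant, and definition by cases. They are piecewise affine, and so grow at most linearly.

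\begin{lem}\label{closure}
\begin{enumerate}
\item The regular functions of $(q,a)$ form a $\Q$-algebra. It contains $q$, $q^{-1}$, the $a_i$, and the indicator function of each definable set.
\item Suppose $H(q,a,a')$ is regular and vanishes for $|a'|>N(q+|a|)$, with $N$ constant. Then $\sum_{a'}H(q,a,a')$ is regular.
\item If $H(q,a')$ is regular and $\gamma$ is definable, then $H(q,\gamma(q,a))$ is regular.
\end{enumerate}
\end{lem}

\begin{pf}
The operators $T_{q|b}$ respect sums and products, and the assertions about $q^{\pm1}$ and $a_i$ are immediate. Let $\ell$ be a linear form with integer coefficients and $k$ an integer. Then
\[
\ell(qq',\,qq'c+q'b+b')+k=q't+\ell(0,b')+k,\qquad t=\ell(q,qc+b).
\]
As a function of $(q',b')$, this depends on $(q,b)$ only through the integer $t$. Its residue modulo a fixed integer depends only on the residue of $t$. Since $\ell(0,b')+k=O(q')$, it has the sign of $t$ once $|t|$ is large. So the indicator of a congruence or an inequality has only finitely many transforms, and (1) follows.

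For (2), fix $c$. Only finitely many of the functions $H_{(c,c')}$ are nonzero. So it is enough to show that if $h(q,b,b')$ is regular on $\mathscr{W}_{m+m'}$, then $\Sigma h(q,b)=\sum_{b'}h(q,b,b')$ is regular on $\mathscr{W}_m$. This follows from the identity $T_{q|b}\Sigma h=\sum_{b'}\Sigma\, T_{q|(b,b')}h$.

For (3), regard $H(q,a')$ as a regular function of $(q,a,a')$, multiply it by the indicator of the graph of $\gamma$, and apply (2).
\qed\end{pf}

\begin{prop}\label{rational}
If $H(q)$ is regular (the case $m=0$), then $\sum_nH(p^n)\mathsf{z}^n$ lies in $\Q(\mathsf{z})$. If moreover $H(q)/q^d$ converges, its limit is rational.
\end{prop}

\begin{pf}
The shifts of the sequence $H(p^n)$ are linearly dependent over $\Q$, so the sequence is linearly recurrent. By Abel's theorem the limit is the value of the rational function $(1-p^d\mathsf{z})\sum_n H(p^n)\mathsf{z}^n$ at $\mathsf{z}=p^{-d}$.
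\qed\end{pf}

\section{Frobenius pull-backs on a curve}\label{curves}

In this section $\Bbbk$ is finite, and $C$ is a smooth, geometrically connected projective curve over $\Bbbk$. Its genus is $g$, its function field is $K$, and its canonical sheaf is $\omega$. We write $\m_x$ for the ideal sheaf of a closed point $x$, and $\pi_x$ for a local parameter there.

The {\bf slopes} of a vector bundle are those of the quotients in its Harder-Narasimhan filtration \cite{HN}. We need three standard facts.
\begin{itemize}
\item[(A)] A bundle whose slopes all exceed $2g-1$ is globally generated.
\item[(B)] The Harder-Narasimhan filtration splits at any step where consecutive slopes differ by more than $2g-2$.
\item[(C)] There are only finitely many isomorphism classes of bundles of bounded rank with slopes in a bounded interval.
\end{itemize}
Facts (A) and (B) follow from Serre duality. Fact (C) holds because, by (A), such bundles come from $\Bbbk$-points of finitely many Quot schemes.

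Fix closed points $x_1,\ldots,x_m$, not necessarily distinct. Let $\Sigma$ be the set they form, and $Z$ the reduced divisor with support $\Sigma$.

\begin{defn}{\em
A {\bf marked bundle} is a vector bundle $\cE$ together with maps $\phi_i:\cE\to\cO/\m_{x_i}$, $1\le i\le m$, which may be zero. These pull back to maps $\phi_i^{(q)}:\cE^{(q)}\to\cO/\m_{x_i}^q$. For $(q,b)\in\mathscr{W}_m$ we set
\[
h_{\cE,\phi}(q,b)=\dim\ker\Big(H^0(\cE^{(q)})\to\bigoplus_i\cO/\m_{x_i}^{b_i}\Big).
\]
}\end{defn}

The next lemma is the heart of the paper. Note that no bound is imposed on the degree or the instability of $\cE$.

\begin{lem}\label{span}
For fixed $t$, the functions $h_{\cE,\phi}$ attached to all marked bundles of rank at most $t$ span a finite dimensional space.
\end{lem}

\begin{pf}
Fix an effective divisor $A$ of degree greater than $2g$, and put $\beta=2g+\deg A+\deg Z$. A bundle $\cE$ of rank at most $t$ has at most $t$ slopes. So one of the intervals $[\beta+(2g+1)j,\,\beta+(2g+1)(j+1))$, $0\le j\le t$, contains no slope, and the same holds for the negatives of these intervals. By (B),
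\[
\cE=\cE^+\oplus\cE^0\oplus\cE^-,
\]
where the slopes of $\cE^+$ are at least $\beta$, those of $\cE^-$ are at most $-\beta$, and those of $\cE^0$ have absolute value at most $\beta+(2g+1)(t+1)$. Any of the summands may be zero.

Applying (A) to the dual of $\cE^-$, we see that $\cE^-$ is a subbundle of a direct sum of copies of $\cO(-A)$. Hence $(\cE^-)^{(q)}$ has no nonzero sections, for any $q$.

Again by (A), $\cE^+(-Z)$ is a quotient of a direct sum of copies of $\cO(A)$. Since $H^1(\cO(qA))=0$, we have $H^1((\cE^+(-Z))^{(q)})=0$ for all $q$. So there is an exact sequence
\[
0\to H^0\big((\cE^+(-Z))^{(q)}\big)\to H^0\big((\cE^+)^{(q)}\big)\to(\cE^+|_Z)^{(q)}\to0 .
\]
The $\phi_i^{(q)}$ vanish on the first term, and Riemann-Roch gives its dimension. Therefore
\begin{equation}\label{three}
h_{\cE,\phi}(q,b)=q\deg\cE^+(-Z)+(1-g)\operatorname{rank}\cE^++h'(q,b),
\end{equation}
where
\[
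h'(q,b)=\dim\ker\Big((\cE^+|_Z)^{(q)}\oplus H^0\big((\cE^0)^{(q)}\big)\to\bigoplus_i\cO/\m_{x_i}^{b_i}\Big).
\]

The function $h'$ depends only on the isomorphism class of the following data: the free $\cO_Z$-module $\cE^+|_Z$, the bundle $\cE^0$, and the maps from these to the $\cO/\m_{x_i}$. By (C) and the finiteness of $\Bbbk$, there are finitely many such classes. So (\ref{three}) places every $h_{\cE,\phi}$ in the span of $1$, $q$ and finitely many functions $h'$.
\qed\end{pf}

Now let $\cV$ be a vector bundle with generic fiber $V$, and let $l_1,\ldots,l_m$ be linear forms on $V$. Suppose that for each $x\in\Sigma$, the $l_i$ with $x_i=x$ span the dual of $V$. The generic fiber of $\cV^{(q)}$ is $V^{(q)}$, and $l_i$ pulls back to a linear form $l_i^{(q)}$ on it.

\begin{defn}{\em
For $a\in\Z^m$, $\cV(q,a)$ is the vector bundle with generic fiber $V^{(q)}$ that agrees with $\cV^{(q)}$ outside $\Sigma$, and whose stalk at $x\in\Sigma$ is
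\[
\{s\in V^{(q)}:\ \ord_x l_i^{(q)}(s)\ge a_i\ \text{ whenever }x_i=x\}.
\]
}\end{defn}

\begin{thm}\label{curvethm}
The function $H(q,a)=h^0(\cV(q,a))$ is regular.
\end{thm}

\begin{pf}
Each stalk in the definition is the kernel of a map $V^{(q)}\to\bigoplus K/\pi_x^{a_i}\cO_x$. Since Frobenius is flat on $C$, it follows that $\cV(q,a)^{(q')}=\cV(qq',q'a)$.

Give $\cE=\cV(q,a)$ the marks $\phi_i=\pi_{x_i}^{-a_i}l_i^{(q)}\bmod\m_{x_i}$. Then $\phi_i^{(q')}$ is $\pi_{x_i}^{-q'a_i}l_i^{(qq')}$ modulo $\m_{x_i}^{q'}$. Hence
\[
H(qq',\,q'a+b')=h_{\cE,\phi}(q',b')\qquad\text{for all }(q',b')\in\mathscr{W}_m .
\]
Taking $a=qc+b$, we see that every $T_{q|b}H_c$ is the function of a marked bundle of the same rank as $\cV$. Lemma \ref{span} finishes the proof.
\qed\end{pf}

\section{Graded rings of complexity one}\label{rings}

Let $R$ be a normal graded domain of complexity one over a finite field $\Bbbk$, and suppose that the degrees occurring in $R$ generate $\Z^r$. Let $K$ be the field of homogeneous fractions of degree $0$. The constant field of $K$ lies in $R$ by normality. Enlarging $\Bbbk$ to this field divides all dimensions by a constant, so we may take $K$ to be the function field of a curve $C$ as in Section \ref{curves}.

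Choose nonzero homogeneous fractions $\chi^u$ of degree $u\in\Z^r$ with $\chi^u\chi^{u'}=\chi^{u+u'}$. Then $R=\bigoplus_uL_u\chi^u$ for certain subspaces $L_u\subseteq K$. Let $\gamma_\nu\chi^{w_\nu}$ be finitely many nonzero generators of the $\Bbbk$-algebra $R$, and let $\sigma$ be the cone spanned by the $w_\nu$. For $u\in\sigma\cap\Z^r$ and a closed point $x\in C$, put
\[
\delta_x(u)=\inf\Big\{\sum c_\nu\ord_x\gamma_\nu:\ c_\nu\in\Q_{\ge0},\ \sum c_\nu w_\nu=u\Big\}.
\]
By linear programming duality, either $\delta_x$ is identically $-\infty$, or the infimum is attained and $\delta_x$ is the maximum of finitely many rational linear forms. In the second case $\lceil\delta_x\rceil$ is definable. Also $\delta_x=0$ unless $x$ is a zero or pole of some $\gamma_\nu$. We write $C^\circ$ for the open set of points at which $\delta_x$ is finite.

If $P$ is a prime of height one in $R$, its valuation restricts on $K$ to a multiple of the valuation at a point. So it has the form
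\begin{equation}\label{valuation}
v_P(f\chi^u)=m_P\ord_{x_P}f+\rho_P(u),
\end{equation}
with $m_P\ge0$, $x_P\in C$, and $\rho_P:\Z^r\to\Z$ linear.

The following description of $R$ is well known; see \cite{AH}, and \cite{La} for arbitrary fields.

\begin{lem}\label{pieces}
If $u\notin\sigma$ then $L_u=0$. If $u\in\sigma$ then
\[
L_u=\{f\in K:\ \ord_xf\ge\delta_x(u)\text{ for all }x\in C^\circ\}.
\]
\end{lem}

\begin{pf}
The first assertion and the inclusion $\subseteq$ hold because monomials in the generators span $R$. Conversely, suppose $f\neq0$ satisfies the inequalities, and let $P$ have height one. Whether or not $x_P\in C^\circ$, we can write $u=\sum c_\nu w_\nu$ with $c_\nu\ge0$ and $\sum c_\nu\ord_{x_P}\gamma_\nu\le\ord_{x_P}f$. Then $v_P(f\chi^u)\ge\sum c_\nu v_P(\gamma_\nu\chi^{w_\nu})\ge0$. Since $R$ is normal, $f\chi^u\in R$.
\qed\end{pf}

We prove more than Theorem \ref{main}, by allowing arbitrary powers of homogeneous elements. This extra freedom is needed in Section \ref{gluing}.

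\begin{thm}\label{multi}
Let $\Bbbk$ be algebraic over $\mathbb{F}_p$, and $R$ a normal graded domain of complexity at most one. Let $M$ be a graded module of finite dimension, and let $f_1,\ldots,f_k$ be nonzero homogeneous elements of $R$. Put
\[
H(q,a)=\dim M^{(q)}/(f_1^{a_1},\ldots,f_k^{a_k})M^{(q)}
\]
when all $a_l\ge0$, and $H(q,a)=0$ otherwise. Then $H$ is regular.
\end{thm}

\begin{pf}
All the data descend to a finite subfield, so we may assume $\Bbbk$ is finite. If $R$ has complexity zero, adjoin a variable of degree $0$ that acts as zero on $M$. This multiplies $H$ by $q$ and makes the complexity one. Splitting $M$ according to cosets, we may also assume that the degrees of $R$ generate $\Z^r$. So the notation above applies.

Let $H(q,a,u)$ be the dimension of the part of degree $u$ of the module in the statement. Each generator of $R$ satisfies a monic polynomial over $\Bbbk$ modulo the annihilator of $M$, and the $q$th power of this relation kills $M^{(q)}$. Therefore $H(q,a,u)=0$ for $|u|>Nq$, with $N$ constant. By Lemma \ref{closure}(2), it suffices to show that $H(q,a,u)$ is regular.

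Choose generators of $M$, of degrees $v_i$, and finitely many homogeneous defining relations. Our module has generators of degrees $qv_i$ and relations of two kinds. We index all the relations by $j$.
\begin{itemize}
\item A relation of $M$ of degree $w$, with entries $\alpha_{ij}\chi^{w-v_i}$, gives a relation of $M^{(q)}$. For this $j$ put $\theta_j=1$ and $W_j=qw$.
\item If $f_l=\beta_l\chi^{d_l}$, then $f_l^{a_l}$ kills the generator of index $i_0$. For this $j$ put $\theta_j=\beta_l^{a_l}$ and $W_j=qv_{i_0}+a_ld_l$, and let $\alpha_{ij}$ be $1$ for $i=i_0$ and $0$ otherwise.
\end{itemize}
The presentation matrix is then $(\theta_j\alpha_{ij}^q\chi^{W_j-qv_i})$. Here $\alpha=(\alpha_{ij})$ is a fixed matrix over $K$, while $W_j$ and $\ord_x\theta_j$ are linear in $(q,a)$. So $H(q,a,u)$ is the dimension of the cokernel of
\begin{equation}\label{present}
\bigoplus_{j\in J}\theta_jL_{u-W_j}\longrightarrow\bigoplus_{i\in I}L_{u-qv_i},\qquad (s_j)\longmapsto\Big(\sum_j\alpha_{ij}^qs_j\Big),
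\end{equation}
where $J=\{j:u-W_j\in\sigma\}$ and $I=\{i:u-qv_i\in\sigma\}$.

The region $a\ge0$ is divided into finitely many definable sets of triples $(q,a,u)$ on which $I$ and $J$ are constant. By Lemma \ref{closure}(1) we may work on one of them. Let $\Sigma$ be a nonempty finite set containing the zeros and poles of the $\gamma_\nu$, of the $\beta_l$, and of all nonzero minors of $\alpha$. For $x\in\Sigma\cap C^\circ$, the integers
\[
c_{xj}=\lceil\delta_x(u-W_j)\rceil+\ord_x\theta_j,\qquad c'_{xi}=\lceil\delta_x(u-qv_i)\rceil
\]
are definable functions of $(q,a,u)$. By Lemma \ref{pieces}, each summand in (\ref{present}) consists of the functions that are regular outside $\Sigma$ and have order at least $c_{xj}$, respectively $c'_{xi}$, at each $x\in\Sigma\cap C^\circ$.

Suppose first that $C^\circ=C$. Each summand then has dimension $h^0(\cO(q,c))$, with $c$ definable. This is regular by Theorem \ref{curvethm} and Lemma \ref{closure}(3). It remains to treat the kernel of (\ref{present}). Let $V\subseteq K^J$ be the kernel of the columns of $\alpha$ indexed by $J$, and let $\cV=V\cap\cO^J$. Since Frobenius is flat, $V^{(q)}$ is the kernel of $(\alpha_{ij}^q)_{j\in J}$, and $\cV^{(q)}=V^{(q)}\cap\cO^J$. For each pair $(x,j)\in\Sigma\times J$, take the point $x$ together with the $j$th coordinate form on $V$. With these points and forms, the kernel of (\ref{present}) is exactly $H^0(\cV(q,(c_{xj})))$. So its dimension is regular, and hence so is the dimension of the cokernel.

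Suppose next that $C^\circ\ne C$, so that $C^\circ$ is affine. Then (\ref{present}) is a map of projective modules over the Dedekind ring of $C^\circ$, and its cokernel has finite length. The length at a point is the least order of a maximal minor, computed in local bases. Therefore
\[
H(q,a,u)=\sum_{x\in\Sigma\cap C^\circ}(\deg x)\min_{J'}\Big(q\ord_x\det\alpha_{I,J'}+\sum_{j\in J'}c_{xj}-\sum_{i\in I}c'_{xi}\Big).
\]
Here $J'$ runs over the subsets of $J$ with $|J'|=|I|$ and $\det\alpha_{I,J'}\ne0$. This function is definable, and so it is regular by Lemma \ref{closure}.
\qed\end{pf}

\begin{pf*}{Proof of Theorem \ref{main}.}
Take $k=0$ in Theorem \ref{multi} and apply Proposition \ref{rational}.
\qed\end{pf*}

\begin{pf*}{Proof of Theorem \ref{mult}.}
Let $I$ be primary to $\m$, and let $d$ be the height of $\m$. We use the associativity formula for Hilbert-Kunz multiplicity \cite{Mo83,Hu}. It expresses the multiplicity of $I$ as an integer combination of its multiplicities on the rings $R/P$, for the minimal primes $P\subseteq\m$ with $\dim R/P=d$. It also allows us to replace $R/P$ by its normalization $\widetilde R$, a finite module of rank one.

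The ring $\widetilde R$ is graded and has the same complexity as $R/P$. So Theorem \ref{multi} applies to $\widetilde R/I\widetilde R$, and $\lim q^{-d}\dim\widetilde R/I^{[q]}\widetilde R$ is rational by Proposition \ref{rational}. Lengths and dimensions differ by the constant factor $[R/\m:\Bbbk]$.
\qed\end{pf*}

\section{Gluing preserves strong rationality}\label{gluing}

In \cite{MT2} a power series $f$ in $s$ variables is called strongly rational if the function $a/q\mapsto q^{-s}\dim\Bbbk\llbracket\mathbf{x}\rrbracket/(\mathbf{x}^q,f^a)$ is a $p$-fractal. We extend the notion to singular rings.

\begin{defn}{\em
Let $(B,\m_B)$ be a complete Noetherian local $\Bbbk$-algebra with residue field $\Bbbk$, and let $f\in\m_B$. Put $D_f(q,a)=\dim B/(\m_B^{[q]},f^a)$ for $a\ge0$, and $D_f(q,a)=0$ for $a<0$. The pair $(B,f)$ is {\bf strongly rational} if $D_f$ is regular.
}\end{defn}

For a power series ring this agrees with the definition in \cite{MT2}, because $D_f(q,a)=q^s$ for $a\ge q$. In general $D_f(q,q)=\dim B/\m_B^{[q]}$. So if $(B,f)$ is strongly rational, the Hilbert-Kunz series of $B$ is rational.

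\begin{thm}\label{glue}
Let $R$ be a normal graded domain of complexity at most one, and $\m$ a homogeneous maximal ideal with residue field $\Bbbk$. Let $y_1,\ldots,y_k,h$ be nonzero homogeneous elements of $\m$. Let $(B_i,f_i)$, $1\le i\le k$, be strongly rational, and put
\[
B=\big(\widehat{R_\m}\,\widehat\otimes\,B_1\,\widehat\otimes\cdots\widehat\otimes\,B_k\big)\big/(y_1-f_1,\ldots,y_k-f_k).
\]
Then $(B,h)$ is strongly rational. In particular $B$ has rational Hilbert-Kunz series.
\end{thm}

\begin{pf}
As in \cite{HM}, we decompose into Jordan blocks. Let $y_i$ act on $B_i/\m_{B_i}^{[q]}$ as multiplication by $f_i$. The result is a direct sum of modules $\Bbbk[y_i]/(y_i^a)$ with $1\le a\le q$. The number of summands of size $a$ is
\[
N_i(q,a)=2D_{f_i}(q,a)-D_{f_i}(q,a-1)-D_{f_i}(q,a+1),
\]
which is regular by Lemma \ref{closure}.

The maximal ideal of $B$ is generated by $\m$ and the $\m_{B_i}$. So, for $c\ge0$, the ring $B/(\m_B^{[q]},h^c)$ is the tensor product of $R/(\m^{[q]},h^c)$ and $\bigotimes_i B_i/\m_{B_i}^{[q]}$ over a polynomial ring in $k$ variables. Hence
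\[
D_h(q,c)=\sum_{1\le a_1,\ldots,a_k\le q}\ \prod_iN_i(q,a_i)\cdot\dim R/(\m^{[q]},y_1^{a_1},\ldots,y_k^{a_k},h^c).
\]
The last factor is regular in $(q,a,c)$, by Theorem \ref{multi} with $M=R/\m$. Lemma \ref{closure} now shows that $D_h$ is regular.
\qed\end{pf}

The conclusion has the same form as the hypothesis, so the construction can be repeated along any finite tree.

\section{Examples}\label{examples}

\subsection{Polynomials with a plane Newton polytope}

\begin{prop}\label{newton}
Suppose $0\ne f\in\Bbbk[x_1,\ldots,x_s]$ vanishes at the origin, and its Newton polytope has dimension at most two. Then the local ring of $f=0$ at the origin has rational Hilbert-Kunz multiplicity. If this local ring is normal, its Hilbert-Kunz series is rational.
\end{prop}

\begin{pf}
We may assume $s\ge2$. Choose a saturated subgroup $\Lambda\subseteq\Z^s$ of rank two that contains the differences of the exponents of $f$. Grade the polynomial ring by $\Z^s/\Lambda\cong\Z^{s-2}$. Then $f$ is homogeneous, and so are its irreducible factors.

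The multiplicity is additive over the irreducible factors that vanish at the origin. A factor that is a variable defines a regular ring, with Hilbert-Kunz function $q^{s-1}$. Modulo any other factor all the variables remain nonzero, so the quotient has complexity $(s-1)-(s-2)=1$. Theorem \ref{mult} gives the first assertion.

If the local ring is normal, only one factor passes through the origin, and it occurs once. Normalizing the quotient by this factor changes nothing near the origin. So Theorem \ref{main} gives the second assertion.
\qed\end{pf}

The Newton polytope of the equation in (\ref{truong}) has dimension three, so the proposition is sharp.

\begin{pf*}{Proof of Corollary \ref{trinomial}.}
Extending the field does not change the Hilbert-Kunz function, so we may take it to be algebraically closed. Suppose $f$ has three exponents that are not collinear. Rescaling the variables and multiplying by a constant, we can make all three coefficients equal to $1$. Then $f$ is defined over $\mathbb{F}_p$, and Proposition \ref{newton} applies.

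Otherwise $f$ is a constant times a product of variables and binomials. The multiplicity is additive over the factors that vanish at the origin, and each factor can separately be rescaled to have coefficients in $\mathbb{F}_p$.
\qed\end{pf*}

\subsection{Substitutions}

Let $f_1,\ldots,f_k$ be strongly rational power series in pairwise disjoint sets of variables. By \cite[Theorem 1]{MT1} they may be any series in two variables without constant term, with coefficients in a finite field.

\begin{enumerate}
\item Take $R=\Bbbk[y_1,y_2]$ in Theorem \ref{glue}. We find that $h(f_1,f_2)$ is strongly rational for every nonconstant quasi-homogeneous $h$. The cases $h=y_1+y_2$, $y_1y_2$ and $y_1^c$ are the three operations of \cite[Section 4]{MT2}. The present proof does not use the structure of the representation ring.
\item Take for $y_1,\ldots,y_k$ nonzero linear forms that generate a polynomial ring in two variables. We find that the complete intersection defined by the corresponding $k-2$ linear relations among $f_1,\ldots,f_k$ has rational Hilbert-Kunz series. The case $k=3$ includes the sum $f_1+f_2+f_3$.
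\item Let $G(y_1,\ldots,y_k)$ be irreducible with $G(0)=0$. Suppose it defines a normal hypersurface, is not a variable, and has a Newton polytope of dimension at most two. Then $G(f_1,\ldots,f_k)$ has rational Hilbert-Kunz series. For instance, $G$ may be the equation of any smooth plane curve, or $y_1y_2+y_3y_4+y_5y_6$.
\end{enumerate}

\section{The $F$-signature}\label{signature}

In this section $R$ is a normal graded domain of complexity one, $R_0=\Bbbk$, and $\m=\bigoplus_{u\ne0}R_u$ is an ideal. Let $a_n$ be the largest rank of a free direct summand of $F^n_*R_\m$. The {\bf $F$-signature} of $R_\m$ is the limit of $a_n/q^{\dim R}$, which exists by \cite{Tu}. It is rational for normal toric rings \cite{Si}, and irrational for (\ref{truong}) by \cite{Truong}. We make no Gorenstein assumption. The passage from Frobenius splittings of $R$ to maps on the quotient curve follows the point of view of \cite{AIS}.

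\begin{thm}
The series $\sum a_n\mathsf{z}^n$ lies in $\Q(\mathsf{z})$, and the $F$-signature of $R_\m$ is rational.
\end{thm}

\begin{pf}
We may assume that $\Bbbk$ is finite, and use the notation of Section \ref{rings}. Since $R_0=\Bbbk$, we have $C^\circ=C$. It is standard \cite{Tu} that $a_n=\dim R/I_n$, where $I_n$ consists of the elements sent into $\m$ by every map in $\Hom_R(F^n_*R,R)$. This ideal contains $\m^{[q]}$.

The module $\Hom_R(F^n_*R,R)$ is spanned by homogeneous maps. Such a map is given by a degree $u$ and an element $\tau\in\Hom_K(F^n_*K,K)$. It sends $f\chi^{u+qw}$ to $\tau(f)\chi^w$, and kills all degrees not congruent to $u$ modulo $q$. Let $\mathscr{T}_{q,u}$ be the space of those $\tau$ for which this map takes $R$ into $R$. Then $I_n$ is homogeneous, and $\dim(R/I_n)_u$ is the rank of the pairing
\begin{equation}\label{pairing}
L_u\times\mathscr{T}_{q,u}\to\Bbbk,\qquad(f,\tau)\mapsto\tau(f).
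\end{equation}
This rank is zero unless $u\in\sigma$ and $|u|\le Nq$, with $N$ constant. By Lemma \ref{closure} and Proposition \ref{rational}, it suffices to show that it is regular in $(q,u)$.

We first describe $\mathscr{T}_{q,u}$. The ring $R$ is the intersection of its homogeneous localizations at the homogeneous primes $P$ of height one. So $\tau\in\mathscr{T}_{q,u}$ if and only if, for all such $P$, all $w$ and all $f\in K$,
\begin{equation}\label{local}
v_P(f\chi^{u+qw})\ge0\ \Longrightarrow\ v_P(\tau(f)\chi^w)\ge0 .
\end{equation}
After we invert a suitable homogeneous element, $R$ becomes a Laurent polynomial ring over the ring of an affine open subset of $C$. So there is a finite set $\Sigma\subset C$ with the following properties. Each $x\notin\Sigma$ has exactly one $P$ with $m_P>0$ and $x_P=x$, and this $P$ has $m_P=1$ and $\rho_P=0$ in (\ref{valuation}). The remaining $P$ are finite in number. We include in $\Sigma$ the zeros and poles of the $\gamma_\nu$. Since $R_0=\Bbbk$, every $x\in\Sigma$ is $x_P$ for some $P$ with $m_P>0$.

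If $m_P=0$, then $\rho_P$ is surjective, and for $\tau\ne0$ condition (\ref{local}) says that $\rho_P(u)<q$. If one of these inequalities fails, the rank is zero. So we restrict to the definable set where $u\in\sigma$ and they all hold.

For $x\notin\Sigma$, condition (\ref{local}) says that $\tau(\cO_x)\subseteq\cO_x$. For $x\in\Sigma$, the conditions at the $P$ with $m_P>0$ and $x_P=x$ together say that $\tau(\pi_x^{b_x}\cO_x)\subseteq\cO_x$, where
\[
b_x=\min_P\min_{w\in\Z^r}\left(\left\lceil\frac{-\rho_P(u+qw)}{m_P}\right\rceil-q\left\lceil\frac{-\rho_P(w)}{m_P}\right\rceil\right).
\]
The expression being minimized depends only on $w$ modulo $m_P$. So $b_x$ is a definable function of $(q,u)$.

Put $c_x=\lceil\delta_x(u)\rceil$. Since $v_P\ge0$ on the generators of $R$, we have $m_P\delta_x(u)+\rho_P(u)\ge0$. Taking $w=0$ then shows that $c_x\ge b_x$. Let
\[
\cL=\cO\Big(-\sum_{x\in\Sigma}c_xx\Big)\ \subseteq\ \cL'=\cO\Big(-\sum_{x\in\Sigma}b_xx\Big).
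\]
We have shown that $L_u=H^0(\cL)$ and $\mathscr{T}_{q,u}=\Hom(F^n_*\cL',\cO)$.

Let $\eta$ generate $H^1(\omega)$. By Serre duality and the projection formula, $\mathscr{T}_{q,u}$ is dual to $H^1(\cL'\otimes\omega^{(q)})$. Under this duality $\tau$ sends $f\cdot\eta^{(q)}$ to $\tau(f)\eta$. So the rank of (\ref{pairing}) is the rank of the map $f\mapsto f\cdot\eta^{(q)}$ on $H^0(\cL)$.

Let $0\to\omega\to\cV\to\cO\to0$ be the extension with class $\eta$, and let $\cG$ be the preimage of $\cL$ in $\cV^{(q)}\otimes\cL'$. Our map is the connecting map of
\[
0\to\omega^{(q)}\otimes\cL'\to\cG\to\cL\to0,
\]
so its rank is $h^0(\cL)-h^0(\cG)+h^0(\omega^{(q)}\otimes\cL')$.

Each of these three bundles has the form considered in Theorem \ref{curvethm}. For $\cG$, take at each $x\in\Sigma$ a basis of the dual of $\cV_x$, with bound $b_x$, together with the projection $\cV\to\cO$, with bound $c_x$. The two line bundles are handled in the same way. All the bounds are definable, so the rank is regular by Lemma \ref{closure}(3).
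\qed\end{pf}

We end by noting the limits of the method. The hypothesis on $\Bbbk$ is used essentially in one place, the last paragraph of the proof of Lemma \ref{span}. Over an arbitrary field the bundles $\cE^0$ and their marks move in families of finite type, and the argument gives no finite dimensional span. In particular we do not settle whether Brenner's periodicity theorem \cite{Br07} needs a finite field, a question raised at the end of \cite{MT2}.

Also, without normality we have proved the rationality of the multiplicity only, and not that of the series. Finally, the $p$-fractal theorem of \cite{MT1} for power series in two variables needs no grading, and is not contained in our results. We used it only as a source of examples.

\end{document}
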